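# THE RANGE OF THE LEVI-CIVITA PARAMETER FOR SOURCES WITHOUT SYMMETRY

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which values of the mass parameter $\sigma$ of the Levi-Civita metric can be produced by a smooth, infinitely long source. No spatial symmetry is assumed, and the distant field need only agree with the Levi-Civita field up to bounded factors. If the source is static and $s(\rho+p_1)\ge(1-s)(p_2+p_3)$ for every ordering of the principal pressures, then $0\le\sigma\le s$. This range is optimal for each $0<s\le1$. With an exact Levi-Civita exterior, its endpoints force translational symmetry of the source. A perfect fluid with $p\le w\rho$ therefore has $\sigma\le 2w/(1+3w)$. For collisionless massive particles with an exact exterior, the possible values are precisely $0<\sigma<\frac12$. For time-dependent sources, the null energy condition and null completeness give the optimal range $0\le\sigma\le1$.

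## 1. Introduction

The vacuum field outside a static cylinder was found by Levi-Civita [1]. Its curvature is governed by a parameter $\sigma$, which in weak fields is the mass per unit length. The vacuum equations allow any real $\sigma$, so restrictions on it must come from the source.

Gautreau and Hoffman [2] observed that circular geodesics cease to be timelike at $\sigma=\frac14$, and Lathrop and Orsene [3] met the same limit for a cluster of counter-rotating dust. Bonnor and Davidson [4] exceeded it with a perfect fluid. Da Silva, Herrera, Paiva and Santos [5] then matched two dust clusters to the Levi-Civita metric. They obtained the limit $\frac14$ for constant angular velocity and $\frac12$ for constant density.

Later, Wang, da Silva and Santos [6] found thin shells obeying the energy conditions for $0\le\sigma\le1$. Bičák and Žofka [7] derived this interval from the null energy condition on a shell with flat interior, and discussed thin shells of particles with $0\le\sigma<\frac12$. The larger values in [8] involve an exchange of the axial and angular coordinates. Bičák, Ledvinka, Schmidt and Žofka [9] proved $0\le\sigma<\frac12$ for barotropic fluid cylinders. Fjällborg [10] proved existence and finite radius for a class of Einstein–Vlasov cylinders. A review is given in [11]. All these results assume cylindrical symmetry throughout the spacetime.

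Here we remove that assumption and obtain the optimal limits for a one-parameter family of energy conditions. The source may have any cross section and may vary along its length. For the limits $0$ and $1$ it may also depend on time. We further construct smooth collisionless sources for every $0<\sigma<\frac12$. This repairs a gap in [5], whose branch $\sigma>\frac14$ turns out to require superluminal particles.

The method is to show that a forbidden $\sigma$ traps a globally shortest path near the source, and then to apply a splitting theorem. The use of globally fastest light rays to prove positivity of mass is due to Penrose, Sorkin and Woolgar [12]. Chruściel and Galloway [13] used splitting theorems for the same purpose. Both works concern asymptotically flat spacetimes. Our static splitting lemma adapts the Cheeger–Gromoll argument [14] and its weighted form due to Wylie [15], which Borghini and Fogagnolo [16] related to the null energy condition. Rescaling by powers of the lapse was used for static vacua by Reiris [17]. In the time-dependent case we use a theorem of Galloway [18].

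Section 2 defines the sources and states the results. Section 3 studies shortest paths in the exterior. Section 4 proves the limits and constructs the sources which show that they are optimal. Section 5 is the conclusion, and the appendix contains the splitting lemma.

## 2. Spacetime

Newton's constant and the speed of light are set to $1$, and all metrics are smooth. A static spacetime is $\mathbb R\times M$ with
$$ds^2=-N^2dt^2+g,\tag{2.1}$$
where $(M,g)$ is a connected Riemannian three-manifold without boundary and $N>0$.

Let $n$ be the unit normal to $M$ and $e$ a unit vector tangent to $M$. Write $\rho=T(n,n)$ and $p_e=T(e,e)$, and let $\Pi$ be the sum of the principal pressures. With $u=\ln N$ and $L=\Delta+\nabla u\cdot\nabla$, Einstein's equations for the spacetime Ricci tensor $R$ are
$$R(n,n)=Lu=4\pi(\rho+\Pi),\tag{2.2}$$
$$R(e,e)={\rm Ric}_g(e,e)-N^{-1}\nabla^2N(e,e)=4\pi(\rho+2p_e-\Pi).\tag{2.3}$$

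For $0<s\le1$ we consider the energy condition
$$s(\rho+p_e)\ge(1-s)(\Pi-p_e)\quad\text{for all unit }e.\tag{$E_s$}$$
Putting $\alpha=2s-1$, it is equivalent to
$$R(e,e)+\alpha R(n,n)\ge0.\tag{2.4}$$
Three cases are of particular interest.

- $(E_1)$ is the null energy condition.
- For a perfect fluid and $w>0$, the inequality $p\le w\rho$ is equivalent to $(E_s)$ with $s=2w/(1+3w)$.
- Particles whose speeds relative to the static observers are at most $W$ have $p_e\ge0$ and $\Pi\le W^2\rho$. They satisfy $(E_s)$ with $s=W^2/(1+W^2)$.

The Levi-Civita metric is (2.1) with
$$N_\sigma=r^m,\qquad g_\sigma=r^{2m(m-1)}(dr^2+dz^2)+r^{2(1-m)}d\varphi^2,\qquad m=2\sigma.\tag{2.5}$$
Its four coefficients may be multiplied by arbitrary positive constants, which accounts for the conicity.

We call $(M,g,N)$ a *line source with parameter* $\sigma$ if $g$ is complete and $M$ is the union of two closed regions, an exterior and an interior, with the following properties for some constant $c\ge1$.

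**(i)** The exterior has coordinates $r\ge1$, $z\in\mathbb R$ and $\varphi$ modulo $2\pi$, and it meets the interior along their common boundary $r=1$. In it
$$c^{-1}N_\sigma\le N\le cN_\sigma,\qquad c^{-1}g_\sigma\le g\le cg_\sigma .$$

**(ii)** In the interior $c^{-1}\le N\le c$, and every point is within distance $c$ of the exterior. The function $z$ extends smoothly to the interior with $|dz|_g\le c$.

We put $r=1$ throughout the interior. Condition (ii) says that the interior is a tube of bounded thickness with no shortcuts along its length. It holds automatically for a cylinder with a regular axis. Condition (i) involves no derivatives, and the exterior need not be empty. We call the exterior *exact* if for all large $r$ the metric is (2.5), up to the four constants.

**Theorem 1.** *Let $0<s\le1$. A line source satisfying $(E_s)$ has*
$$0\le\sigma\le s.$$
*Every value in this interval occurs, with an exact exterior. If the exterior is exact and $\sigma=0$ or $\sigma=s$, then the translation $\partial_z$ of the distant region extends to a nowhere vanishing Killing vector of the whole spacetime. In its direction $(E_s)$ is everywhere an equality.*

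In the next statement $(M,g,N)$ is only a background, and no condition is placed on its matter.

**Theorem 2.** *Let $(M,g,N)$ be a line source with parameter $\sigma$. Let $\hat g$ be a Lorentzian metric on $\mathbb R\times M$, possibly time-dependent, such that for some $c\ge1$*
$$-cN^2dt^2+c^{-1}g\ \le\ \hat g\ \le\ -c^{-1}N^2dt^2+cg\tag{2.6}$$
*as quadratic forms. If $\hat g$ is null geodesically complete and satisfies the null energy condition, then $0\le\sigma\le1$. Every value in this interval occurs.*

**Theorem 3.** *A nonvacuum line source made of collisionless massive particles, with an exact exterior, has $0<\sigma<\frac12$. Every value in this interval occurs for a smooth, static, cylindrically symmetric solution of the Einstein–Vlasov system with a regular axis and finite radius.*

## 3. Exterior spacetime

In this section we use only (i) and (ii). Fix $s$ and introduce
$$\tilde g=N^{-2\alpha}g,\qquad \nu=m(m-1-\alpha)=4\sigma(\sigma-s).\tag{3.1}$$
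In the exterior, $\tilde g$ is comparable to a diagonal metric whose $dr^2$ and $dz^2$ coefficients are $r^{2\nu}$. The values of $\sigma$ to be excluded are exactly those with $\nu>0$.

Two points with $r\le R$ can be joined by moving each to the boundary of the exterior and then travelling along that boundary. From the interior, the first step has $g$-length at most $c$ and changes $z$ by at most $c^2$. Hence the distances of $g$ and $\tilde g$ satisfy
$$d(x,x'),\ \tilde d(x,x')\ \le\ C_0|z(x)-z(x')|+C(R),\tag{3.2}$$
with $C_0$ independent of $R$. Since $g$ is complete, closed sets on which $r$ and $z$ are bounded are compact.

If $\nu\ge0$, a curve lying in $r\ge R$ has $\tilde g$-length
$$\ell\ge c_0R^\nu|\Delta z|,\qquad \ell\ge c_0|\Delta r|,\tag{3.3}$$
with $c_0>0$ independent of $R\ge1$. Taking $R=1$ shows that $\tilde g$ is complete.

Fix $\Lambda\ge1$. Call a curve *$\Lambda$-minimizing* if the $\tilde g$-length of each subarc is at most $\Lambda$ times the $\tilde g$-distance between its ends. We shall treat two cases:

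**(a)** $\nu>0$;

**(b)** $\nu=0$, the exterior is exact, and $\Lambda=1$.

**Lemma 1.** *There is $R_1>1$ with the following property. Consider the $\Lambda$-minimizing arcs which lie in $r\ge R_1$ and have both ends in $r\le R$. In case (a) their lengths are bounded in terms of $R$. In case (b) the lengths of their projections to the $(r,\varphi)$ surface are bounded in terms of $R$.*

*Proof.* In case (a) choose $R_1$ with $c_0R_1^\nu\ge2\Lambda C_0$. By (3.2) and (3.3),
$$\ell\le\Lambda C_0|\Delta z|+\Lambda C(R)\le\tfrac12\ell+\Lambda C(R).$$

In case (b) choose $R_1$ in the exact region. There $\tilde g$ is the Riemannian product of the $z$ line and the surface $r\ge R_1$ with coordinates $(r,\varphi)$. A minimizing arc projects to a shortest path in that surface. Its length is at most the diameter of the compact annulus $R_1\le r\le R$. ∎

Apply the lemma to each excursion of an arc beyond $r=\max(R,R_1)$. In both cases we obtain the following *confinement property*: all $\Lambda$-minimizing arcs with ends in $r\le R$ stay in a region $r\le R^*$, where $R^*$ depends only on $R$ and $\Lambda$.

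**Lemma 2.** *In case (a) or (b), let $\gamma$ be a $\Lambda$-minimizing curve of infinite length in both directions, on which $r$ is bounded. Let $\delta(x)$ be the $g$-distance from $x$ to $\gamma$. Then $\delta$ is bounded on a subset of $M$ if and only if $r$ is.*

*In case (a), $M$ cannot be covered by $\Lambda$-minimizing curves of infinite length along each of which $\sup\delta\le K\inf\delta$, with one constant $K$.*

*Proof.* Parametrize $\gamma$ by $\tilde g$-length $\tau$. By (3.2),
$$C_0\,|z(\gamma(\tau))-z(\gamma(\tau'))|\ge\Lambda^{-1}|\tau-\tau'|-{\rm const}.$$
So $|z|\to\infty$ at both ends of $\gamma$. The signs are opposite, since otherwise $z$ would take equal values at arbitrarily distant parameters. Thus $z$ takes every real value on $\gamma$, and (3.2) bounds $\delta$ in terms of $r$.

Conversely, if $r\le R$ on $\gamma$ and $r(x)>R$, then
$$\delta(x)\ge c^{-1/2}\int_R^{r(x)}r^{m(m-1)}dr.$$
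This diverges as $r(x)\to\infty$, because $m(m-1)\ge-\frac14$.

Suppose a covering as in the statement exists. Choose $x$ with $\delta(x)>K\sup_{r\le R_1}\delta$. The curve through $x$ stays in $r>R_1$. Since $\delta$ is bounded on it, so is $r$. Lemma 1 then bounds its length, a contradiction. ∎

## 4. Interior spacetime

We now impose the energy conditions. The first two subsections prove the limits, and the last two construct sources.

### 4.1. Static sources

Assume $(E_s)$, and suppose that case (a) or (b) holds, with $\Lambda=1$. Let $x_j$ be the boundary point of the exterior with $z=j$ and $\varphi=0$. Join $x_{-j}$ to $x_j$ by a minimizing geodesic of $\tilde g$.

By confinement, $r$ is uniformly bounded on these geodesics. They therefore cross $z=0$ in a fixed compact set. By (3.3), their lengths on both sides of the crossing tend to infinity. A subsequence converges to a *line* $\gamma$, that is, a geodesic defined on $\mathbb R$ and minimizing between any two of its points. On this line $r$ is bounded.

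For fixed $x$, confinement also keeps all minimizing geodesics from $x$ to points of $\gamma$ in a region of bounded $r$. There $N$ and $N^{-1}$ are bounded. Lemma 3 of the appendix therefore applies and gives
$$M=\mathbb R\times\Sigma,\qquad g=N^{2\alpha}d\zeta^2+h,\tag{4.1.1}$$
with $h$ independent of $\zeta$. The coordinate curves of $\zeta$ are lines of $\tilde g$, and $\gamma$ is one of them.

By (4.1.1), $\delta$ equals the $h$-distance in $\Sigma$ from the point representing $\gamma$. It is thus constant on each of these lines. In case (a) this contradicts Lemma 2. Hence $\nu\le0$, which is
$$0\le\sigma\le s.\tag{4.1.2}$$

Now let the exterior be exact and $\sigma\in\{0,s\}$, which is case (b). By Lemma 2, each line with large $\delta$ lies in some region $R_1<r\le R$. Its projection to the $(r,\varphi)$ surface has constant speed and, by Lemma 1, finite total length. The projection is therefore a point. So $\partial_\zeta$ is a constant multiple of $\partial_z$ for large $r$, and $\partial_\zeta u=0$ there.

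By Lemma 3, $\partial_\zeta u$ depends only on $\zeta$. Every level set of $\zeta$ contains points with arbitrarily large $\delta$, and so with arbitrarily large $r$. Hence $\partial_\zeta u=0$ everywhere, and $\partial_\zeta$ is a Killing vector of (2.1). Equality in $(E_s)$ in its direction is also part of Lemma 3. This proves Theorem 1, apart from the examples.

### 4.2. Time-dependent sources

Take $s=1$, so that $\tilde g=N^{-2}g$. Assume the hypotheses of Theorem 2 and suppose that $\nu>0$.

By (2.6), causal vectors satisfy $|dx|_{\tilde g}\le c|dt|$, and vectors with $c|dx|_{\tilde g}<|dt|$ are timelike. Since $\tilde g$ is complete, $t$ takes every real value on each inextendible causal curve. The spacetime is thus globally hyperbolic. Two events not joined by a timelike curve satisfy
$$|\Delta t|\le c\,\tilde d.\tag{4.2.1}$$
Consequently an achronal null geodesic projects to a $c^2$-minimizing curve in $M$. If it is inextendible, the projection has infinite length in both directions, because $|dt|\le c|dx|_{\tilde g}$ on null vectors. We use section 3 with $\Lambda=c^2$.

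We first construct a *null line*, that is, an inextendible achronal null geodesic. Let $O=(0,x_0)$. Let $A_j$ be the latest event over $x_{-j}$ in $J^-(O)$, and let $B_j$ be the earliest event over $x_j$ in $J^+(A_j)$. These exist because the sets $J^\pm$ are closed. Both $O$ and $B_j$ belong to the achronal set $J^+(A_j)\setminus I^+(A_j)$, which contains a null geodesic $\eta_j$ from $A_j$ to $B_j$.

By confinement, $r$ is uniformly bounded on the $\eta_j$. Choose on each an event with $z=0$. Applying (4.2.1) to this event and $O$ bounds its time coordinate, so these events lie in a compact set.

Pass to a subsequence for which the events and the null directions converge, and let $\eta$ be the inextendible geodesic with the limiting data. The ends of $\eta_j$ leave every compact set, so each compact segment of $\eta$ is a limit of segments of the $\eta_j$. Since the chronology relation is open, $\eta$ is achronal. Its projection $\gamma$ satisfies the hypotheses of Lemma 2.

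We now use Galloway's null splitting theorem [18]: *in a null geodesically complete spacetime satisfying the null energy condition, a null line is contained in a smooth, closed, achronal, totally geodesic null hypersurface.* Here closed means closed as a subset. Let $S$ be the component of this hypersurface containing $\eta$.

The projection $S\to M$ is injective by achronality. It is a local diffeomorphism because $\partial_t$ is timelike. Its image is closed, by (4.2.1) and the closedness of $S$. So $S$ is a graph over all of $M$.

Normalize the null tangent field of $S$ by $dt=1$. Its projection has bounded $\tilde g$-norm, so its flow is complete. The flow carries the sections $S_t$ of constant time onto one another. It preserves the degenerate metric $\hat g|_S$, because $S$ is totally geodesic. Hence $\hat g|_S$ is the pullback, along the generators, of the metric of $S_0$, and all the $S_t$ are isometric to $S_0$.

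Let $\ell$ be the distance in $S_0$ between $\eta$ and the generator passing over a point $x\in M$. Then
$$c^{-1/2}\delta(x)\le\ell\le c^{1/2}\delta(x).\tag{4.2.2}$$
For the right inequality, lift a path from $x$ to $\gamma$ to the graph $S$ and use $\hat g\le cg$. For the left one, measure $\ell$ in the section $S_t$ which contains the event over $x$, where $\hat g\ge c^{-1}g$.

The number $\ell$ depends only on the generator. So the projections of the generators cover $M$, are $c^2$-minimizing and of infinite length, and satisfy $\sup\delta\le c\inf\delta$. This contradicts Lemma 2. Therefore $0\le\sigma\le1$.

### 4.3. Sources which attain the limits

For the examples, cylindrical symmetry suffices. Write
$$ds^2=-e^{2u}dt^2+V^{-1}dy^2+e^{2\beta}dz^2+Ve^{-2u-2\beta}d\varphi^2,\tag{4.3.1}$$
where the functions depend on $y\ge0$. With a prime for $d/dy$, define $X$, $Q$ and $P$ by
$$u'=X/V,\qquad\beta'=(Q-X)/V,\qquad V'=2(P+Q-X).\tag{4.3.2}$$
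Einstein's equations become
$$X'=4\pi(\rho+\Pi),\qquad Q'=8\pi(p_r+p_\varphi),\qquad P'=8\pi(p_r+p_z),\tag{4.3.3}$$
$$PQ-X^2=8\pi Vp_r.\tag{4.3.4}$$
Using $\sqrt{2y}$ as a radius shows that the axis is regular if the functions are smooth in $y$ and
$$u=\beta=V=X=Q=0,\qquad P=1\qquad\text{at }y=0.\tag{4.3.5}$$

In vacuum $X$, $Q$ and $P$ are constant. If $P>0$, the substitution $d\ln r=P\,dy/V$ gives (2.5), up to constant factors, with
$$2\sigma=X/P,\qquad4\sigma^2=Q/P.\tag{4.3.6}$$

For $0<\sigma\le1$ and $m=2\sigma$, consider
$$ds^2=-e^{2u}dt^2+e^{2(m-1)u}(dr^2+dz^2)+r^2e^{-2u}d\varphi^2,\qquad r\ge0,\tag{4.3.7}$$
where $u$ is a smooth function of $r^2$ with $u(0)=0$. Here $V=r^2e^{2(m-1)u}$ and $V\,d/dy=r\,d/dr$. Thus $X=r\,du/dr$, $Q=mX$ and $P=1$.

Choose $X$ nondecreasing, with $X=m$ for large $r$. The exterior is then exact, with parameter $\sigma$. In terms of the nonnegative functions $k=r\,dX/dr$ and $q=X(m-X)$, equations (4.3.3) and (4.3.4) give
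$$8\pi V\,(\rho,\ p_r,\ p_z,\ p_\varphi)=\big((2-m)k+q,\ \ q,\ \ -q,\ \ mk-q\big).\tag{4.3.8}$$
For $s=\sigma$, the difference of the two sides of $(E_s)$, multiplied by $8\pi V$, equals $2q$, $0$ and $mk$ in the $r$, $z$ and $\varphi$ directions. So $(E_\sigma)$ holds. Since $8\pi V(\rho+\Pi)=2k\ge0$, the condition $(E_s)$ also holds for every $s\ge\sigma$.

Together with Minkowski space, these metrics realize all the values in Theorem 1. They are null complete, because $g$ is complete and $N\ge1$. They therefore realize all the values in Theorem 2 as well, and both theorems are proved.

When $s>\sigma$, the condition $(E_s)$ is strict wherever $k>0$. It survives any sufficiently small perturbation of $N$ and $g$ with compact support in that region. So Theorem 1 does apply to sources with no spatial symmetry.

The limit for perfect fluids is also attained. For $0<w<1$ put $m=4w/(1+3w)$. The known regular solution with $p=w\rho$ (see [11], section V) can be written, with $F=1+\xi^2$, as
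$$ds^2=-F^{\frac{m}{1-m^2}}dt^2+F^{\frac{m(2m-1)}{1-m^2}}d\xi^2+F^{-\frac{m}{1+m}}(dz^2+\xi^2d\varphi^2).\tag{4.3.9}$$
Indeed $V\,d/dy=\xi\,d/d\xi$, $X=m\xi^2/[(1-m^2)F]$, $Q=mX$ and $P=1+mX$. The field equations give three equal pressures $p=mX/(8\pi VF)$, and $\rho+3p=4p/m$.

For large $\xi$, the coordinate $r=\xi^{1/(1-m^2)}$ shows that (i) holds. Thus (4.3.9), whose fluid extends to infinity, is a line source with $\sigma=2w/(1+3w)$.

### 4.4. Clusters of collisionless particles

Let the particles have rest mass $\mu>0$, momentum $v$ in an orthonormal frame, and distribution function $f\ge0$. With $v^0=(\mu^2+|v|^2)^{1/2}$,
$$\rho=\int v^0f\,d^3v,\qquad p_e=\int\frac{v_e^2}{v^0}f\,d^3v.\tag{4.4.1}$$
Hence
$$\rho+2p_e-\Pi=\int\frac{\mu^2+2v_e^2}{v^0}f\,d^3v.\tag{4.4.2}$$
So $(E_{1/2})$ holds, and it is strict in all directions wherever $\rho>0$. For a nonvacuum source with an exact exterior, Theorem 1 and its equality statement give $0<\sigma<\frac12$.

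To obtain every such value, fix two smooth functions $\psi$ and $\chi$ on $\mathbb R$. Let $\psi$ be positive on $(-\infty,1)$ and zero elsewhere. Let $\chi\ge0$ be even, compactly supported and nonincreasing on $[0,\infty)$, with $\chi(0)>0$. In the metric (4.3.1) take
$$f=\mu^{-1}\psi(e^uv^0)\,\chi(e^\beta v_z/\mu),\qquad0<\mu<1.\tag{4.4.3}$$
This solves the Vlasov equation, because $e^uv^0$ and $e^\beta v_z$ are conserved along geodesics. The rest mass can afterwards be given any fixed value by rescaling $v$ and $f$.

The stress tensor is diagonal, with $p_r=p_\varphi=p$. The functions $\rho$, $p$ and $p_z$ are smooth in $(u,\beta,\mu)$. They are positive for $\mu e^u<1$ and vanish otherwise. They satisfy
$$2p+p_z\le\rho,\qquad p_z\le p.\tag{4.4.4}$$
For the second inequality, symmetrize the integral for $p-p_z$ under $v_r\leftrightarrow v_z$. The integrand becomes a nonnegative multiple of
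$$(v_r^2-v_z^2)\,[\chi(e^\beta v_z/\mu)-\chi(e^\beta v_r/\mu)]\ge0 .$$

*Existence near the axis.* Given continuous $(u,\beta)$ on $[0,y_0]$, bounded by $1$, compute $X$, $Q$, $P$ and then $V$ by integration from (4.3.5). Define a new pair by integrating $X/V$ and $(Q-X)/V$.

The quotients $X/y$, $Q/y$ and $V/y$ are averages of $X'$, $Q'$ and $V'$. They are bounded and Lipschitz in $(u,\beta)$ for the supremum norm, and $V/y=2+O(y_0)$. The map is therefore a contraction for small $y_0$, locally uniformly in $\mu$. Its fixed point depends continuously on $\mu$. It is smooth in $y$, since averaging preserves differentiability and integration raises it.

The Vlasov equation implies conservation of the stress tensor, which here reads
$$Vp'=-(\rho+p_z)X-(p-p_z)Q.$$
With (4.3.2) and (4.3.3) this gives $(PQ-X^2-8\pi Vp)'=0$. So (4.3.4) holds as well.

*Finite radius.* By (4.3.3) and (4.4.4), $P'\le Q'\le X'$. Using also $PQ\ge X^2$, we obtain for $y>0$
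$$0<Q\le X\le P\le1+X.\tag{4.4.5}$$
It follows that $0<V'\le2P$ and $0\le-\beta\le u$. Matter is present only for $u<-\ln\mu$, so the matter terms are bounded and the solution exists for all $y$.

Since $P$ is nondecreasing, $V\le2yP$. Therefore
$$u'\ge\frac{X}{2y(1+X)}.$$
As $X$ is positive and nondecreasing, $u\to\infty$. The matter ends at a finite radius, and the exterior is exact.

Its parameter $\sigma(\mu)$ is continuous. Indeed, if $u(y_1)>-\ln\mu$ for one $\mu$, the same holds for nearby values, and (4.3.6) can be evaluated at the fixed point $y_1$.

*The limit $\mu\to1$.* All particles have $v^0\le1$, so their squared speeds are at most $1-\mu^2$. Theorem 1 gives $\sigma\le(1-\mu^2)/(2-\mu^2)$, which tends to $0$.

*The limit $\mu\to0$.* Use $e^\beta v_z/\mu$ as a variable of integration in (4.4.1). The matter terms then extend continuously to $\mu=0$, where $\rho=2p>0$ and $p_z=0$.

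Fix $u_1>0$ and $\varepsilon>0$. On the compact set $0\le-\beta\le u\le u_1$, for all sufficiently small $\mu$,
$$X'\le(1+\varepsilon)Q',\qquad\tfrac12Q'\le P'\le\tfrac12(1+\varepsilon)Q'.$$
Integrate these from the axis. Since $Q'=2(PQ-X^2)/V$, we find for $0<u\le u_1$
$$\frac{dQ}{du}=\frac{2PQ}{X}-2X\ge\frac{2+Q}{1+\varepsilon}-2(1+\varepsilon)Q,\qquad\frac QP\ge\frac{2Q}{2+(1+\varepsilon)Q}.\tag{4.4.6}$$

The first inequality bounds $Q$ below by the solution of a linear equation with zero initial value. As $\varepsilon\to0$ that solution tends to $2(1-e^{-u})$. Taking $u_1$ large and then $\varepsilon$ small, the second inequality makes $Q/P$ at $u_1$ as close to $1$ as we wish.

The ratio $Q/P$ is nondecreasing in $y$, because $P'\le Q'$ and $Q\le P$. By (4.3.6), $\sigma(\mu)\to\frac12$ as $\mu\to0$. The intermediate value theorem completes the proof of Theorem 3.

*Circular orbits.* Clusters confined to circular orbits cannot replace (4.4.3). They have $p_r=p_z=0$ and $p_\varphi=W^2\rho$, where $W$ is the local speed. With a regular axis, (4.3.3) and (4.3.4) give $P=1$ and $Q=X^2$. Then $Q'=2XX'$ gives
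$$X=\frac{W^2}{1+W^2}\quad\text{wherever }\rho>0,$$
and $X$ is constant across empty regions. Thus $W\le1$ implies $\sigma\le\frac14$, in agreement with [2,3].

For the homogeneous cluster, equations (4.5) and (4.1.3) of [5] read $X(1-X)=2br^2/(1+br^2)$, with $r$ and $b$ as in that paper. The positive sign in its equation (4.1.6) selects the larger root. On that root $X\to1$ at the axis, contrary to regularity, and $W>1$ wherever $X>\frac12$. So it does not give a physical source with $\sigma>\frac14$.

## 5. Conclusion

The limits on the Levi-Civita parameter do not depend on cylindrical symmetry of the source. For static matter, $(E_s)$ gives exactly the range $0\le\sigma\le s$. The range $0\le\sigma\le1$, known for symmetric thin shells [6,7], holds for smooth time-dependent sources under the null energy condition and null completeness.

For fluids with $p\le w\rho$ and $w<1$, the limit $\frac12$ of [9] is lowered to $2w/(1+3w)$, and this value is attained. For example, $p\le\rho/3$ gives $\sigma\le\frac13$. Smooth collisionless matter fills the interval $0<\sigma<\frac12$. If its speeds are at most $W$, then $\sigma\le W^2/(1+W^2)$, which is the value for the thin counter-rotating shell in [7].

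The theorems concern smooth metrics without horizons. Horizons cannot be admitted in Theorem 1 for all $s$, since periodic rows of vacuum black holes [19] have $\sigma>0$. Finally, for a perfect fluid $(E_{2/3})$ reduces to $\rho\ge0$. So any fluid of nonnegative density has $0\le\sigma\le\frac23$, whatever its pressure. We do not know the optimal limit among fluids without symmetry when $p>\rho$ is allowed.

## Appendix

We prove the splitting statement used in section 4.1, following the method of [14,15].

**Lemma 3.** *Suppose that $(E_s)$ holds, that $\tilde g=N^{-2\alpha}g$ is complete, and that $\gamma$ is a line of $\tilde g$. Suppose that for each $x$, both $N$ and $N^{-1}$ are bounded on the union of the minimizing $\tilde g$-geodesics from $x$ to points of $\gamma$.*

*Then (4.1.1) holds with $h$ independent of $\zeta$. The coordinate curves of $\zeta$ are lines of $\tilde g$ and include $\gamma$. Equality holds in $(E_s)$ in their direction, and $\partial_\zeta u$ depends only on $\zeta$.*

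*Proof.* Derivatives and norms refer to $g$. Let $b$ be a smooth function with $|\nabla b|=N^{-\alpha}$, so that its $\tilde g$-gradient has unit $\tilde g$-length. Put $e=N^\alpha\nabla b$ and $u_e=e\cdot\nabla u$. Let $II$ and $H$ be the second fundamental form and mean curvature of the level sets of $b$.

Since $\nabla^2b(e,\cdot)=-\alpha N^{-\alpha}du$,
$$Lb=N^{-\alpha}\big[H+(1-\alpha)u_e\big],\qquad|\nabla^2b|^2=N^{-2\alpha}\big[|II|^2+2\alpha^2|\nabla u|^2-\alpha^2u_e^2\big].\tag{A.1}$$
Bochner's formula for $L$ is
$$\tfrac12L|\nabla b|^2=|\nabla^2b|^2+\nabla b\cdot\nabla Lb+({\rm Ric}_g-\nabla^2u)(\nabla b,\nabla b).$$
By (2.2) its left side is $N^{-2\alpha}[2\alpha^2|\nabla u|^2-\alpha R(n,n)]$. By (2.3) its last term is $N^{-2\alpha}[R(e,e)+u_e^2]$. Therefore
$$\nabla b\cdot\nabla Lb=-N^{-2\alpha}\big[R(e,e)+\alpha R(n,n)+|II|^2+(1-\alpha^2)u_e^2\big].\tag{A.2}$$

For $-1<\alpha\le1$, the Cauchy–Schwarz inequality gives
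$$\big[H+(1-\alpha)u_e\big]^2\le\Big(2+\frac{1-\alpha}{1+\alpha}\Big)\Big[\tfrac12H^2+(1-\alpha^2)u_e^2\Big].$$
The first factor on the right equals $(1+s)/s$, and $|II|^2\ge\frac12H^2$. Parametrize the integral curves of $\nabla b$ by $d\lambda=N^{2\alpha}db$. Then (2.4) and (A.2) imply
$$\frac{d}{d\lambda}Lb\le-\frac{s}{1+s}(Lb)^2.\tag{A.3}$$

Now parametrize $\gamma$ by $\tilde g$-length and define the Busemann functions
$$b_\pm(x)=\lim_{\tau\to\infty}\big[\tilde d(x,\gamma(\pm\tau))-\tau\big].$$
They are $1$-Lipschitz for $\tilde g$. Their sum is nonnegative and vanishes on $\gamma$.

Fix $x$. As $\tau\to\infty$, a sequence of minimizing geodesics from $x$ to $\gamma(\tau)$ converges to a ray $\omega$, on which $N$ and $N^{-1}$ are bounded. Along it $b_+(\omega(T))=b_+(x)-T$. Hence
$$b_T=b_+(x)-T+\tilde d(\,\cdot\,,\omega(T))$$
satisfies $b_T\ge b_+$, with equality at $x$. It is smooth near $\omega([0,T))$, because $\omega$ minimizes beyond $\omega(T)$.

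If $Lb_T(x)>0$, then by (A.3) $Lb_T$ is positive along this whole segment. Integrating the resulting inequality for $1/Lb_T$ gives
$$Lb_T(x)\le\frac{1+s}{s}\Big(\int_0^TN^{2\alpha}(\omega(\tau))\,d\tau\Big)^{-1}.\tag{A.4}$$
The same bound is trivial if $Lb_T(x)\le0$. Its right side tends to zero as $T\to\infty$. So $Lb_+\le0$ in the sense of support functions, and likewise $Lb_-\le0$.

By Calabi's strong maximum principle [20], such a supersolution is constant if it attains an interior minimum. Hence $b_++b_-\equiv0$, and $b=b_+$ is both a subsolution and a supersolution. On a small ball it therefore coincides with the solution of the Dirichlet problem for $L$ with the same boundary values. So $b$ is smooth and $Lb=0$. It is $1$-Lipschitz and decreases at unit rate along the rays $\omega$, so $|\nabla b|=N^{-\alpha}$.

Equation (A.2) now gives
$$II=0,\qquad(1-\alpha^2)u_e^2=0,\qquad R(e,e)+\alpha R(n,n)=0.\tag{A.5}$$
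The $\tilde g$-gradient of $b$ is a complete vector field. Its integral curves are lines, since the $1$-Lipschitz function $b$ increases at unit rate along them, and $\gamma$ is one of these curves. Its flow identifies $M$ with $\mathbb R\times\Sigma$, where $\Sigma=\{b=0\}$ and $\zeta=b$. The metric takes the form (4.1.1), and $II=0$ makes $h$ independent of $\zeta$.

If $s<1$, then (A.5) gives $\partial_\zeta u=0$. If $s=1$, the nonnegative quadratic form (2.4) vanishes on $e$, so $R(e,Y)=0$ for every $Y$ tangent to a level set. The Codazzi equation and $II=0$ give ${\rm Ric}_g(e,Y)=0$. By (2.3), $\nabla^2N(e,Y)=0$. Since $\nabla_Ye=0$ and $e=N^{-1}\partial_\zeta$, this says $Y(\partial_\zeta u)=0$. The level sets are connected, so $\partial_\zeta u$ depends only on $\zeta$. ∎

## References

[1] Levi-Civita, T. (1919), Rend. Acc. Lincei **28**, 101.

[2] Gautreau, R. & Hoffman, R. B. (1969), Nuovo Cimento B **61**, 411.

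[3] Lathrop, J. D. & Orsene, M. S. (1980), J. Math. Phys. **21**, 152.

[4] Bonnor, W. B. & Davidson, W. (1992), Class. Quantum Grav. **9**, 2065.

[5] da Silva, M. F. A., Herrera, L., Paiva, F. M. & Santos, N. O., *The Levi-Civita spacetime*, arXiv:gr-qc/9607058.

[6] Wang, A. Z., da Silva, M. F. A. & Santos, N. O. (1997), Class. Quantum Grav. **14**, 2417.

[7] Bičák, J. & Žofka, M. (2002), *Notes on static cylindrical shells*, arXiv:gr-qc/0206013.

[8] Herrera, L., Santos, N. O., Teixeira, A. F. F. & Wang, A. Z. (2001), Class. Quantum Grav. **18**, 3847.

[9] Bičák, J., Ledvinka, T., Schmidt, B. G. & Žofka, M. (2004), *Static fluid cylinders and their fields: global solutions*, arXiv:gr-qc/0403012.

[10] Fjällborg, M. (2006), *Static cylindrically symmetric spacetimes*, arXiv:gr-qc/0604059.

[11] Bronnikov, K. A., Santos, N. O. & Wang, A. (2020), *Cylindrical systems in general relativity*, arXiv:1901.06561.

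[12] Penrose, R., Sorkin, R. D. & Woolgar, E. (1993), *A positive mass theorem based on the focusing and retardation of null geodesics*, arXiv:gr-qc/9301015.

[13] Chruściel, P. T. & Galloway, G. J. (2004), *A poor man's positive energy theorem*, arXiv:gr-qc/0402106; see also arXiv:gr-qc/0406077.

[14] Cheeger, J. & Gromoll, D. (1971), J. Diff. Geom. **6**, 119; Eschenburg, J.-H. & Heintze, E. (1984), Ann. Global Anal. Geom. **2**, 141.

[15] Wylie, W. (2017), Trans. Amer. Math. Soc. **369**, 6661.

[16] Borghini, S. & Fogagnolo, M. (2023), *Comparison geometry for substatic manifolds and a weighted isoperimetric inequality*, arXiv:2307.14618.

[17] Reiris, M. (2018), *A classification theorem for static vacuum black holes*, Parts I and II, arXiv:1806.00818 and arXiv:1806.00819.

[18] Galloway, G. J. (2000), Ann. Henri Poincaré **1**, 543, section 4; arXiv:math/9909158.

[19] Myers, R. C. (1987), Phys. Rev. D **35**, 455; Korotkin, D. & Nicolai, H. (1994), arXiv:gr-qc/9403029.

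[20] Calabi, E. (1958), Duke Math. J. **25**, 45.
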